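\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\en}{\mathfrak e}
\newcommand{\nn}{\mathbf n}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

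\title{Semi-classical limit of the Einstein-Klein-Gordon system to the Einstein-Euler equations, and Euler flows with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive self-gravitating perfect fluids from a self-interacting complex scalar field. Consider a smooth barotropic potential flow that solves the Einstein-Euler equations on a globally hyperbolic spacetime with non-compact Cauchy hypersurfaces. We prove that, on every compact region, it is the $C^\infty$ semi-classical limit of exact solutions to the Einstein-Klein-Gordon system. No symmetry, smallness, analyticity or shortness of time is assumed. Every equation of state with sound speed in $(0,1)$ is covered, and vacuum is allowed for the cubic Klein-Gordon equation. The metric converges at the rate $\eps^2$ and the solutions have a complete and stable WKB expansion. On a fixed spacetime we also treat vorticity: smooth rotational Euler flows are semi-classical limits, with a modulated energy of size $\eps|\log\eps|$, which is optimal up to the logarithm.
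\end{abstract}

\tableofcontents

\section{Introduction}

We study the limit $\eps\to0$ of the Einstein-Klein-Gordon (EKG) system
\begin{equation}\label{EKG}
\begin{cases}
\Ric(g^\eps)=\eps^2\re(d\Phi^\eps\otimes d\overline{\Phi^\eps})+W(|\Phi^\eps|^2)\,g^\eps,\\
\eps^2\Box_{g^\eps}\Phi^\eps=2W'(|\Phi^\eps|^2)\,\Phi^\eps .
\end{cases}
\end{equation}
The unknowns are a Lorentzian metric $g^\eps$ in dimension $1+3$ and a complex function $\Phi^\eps$. The first line is the Einstein equation, in units $8\pi G=c=1$, for the stress-energy tensor
\[
T^\eps=\eps^2\re(d\Phi^\eps\otimes d\overline{\Phi^\eps})-\Big(\frac{\eps^2}2\langle d\Phi^\eps,d\overline{\Phi^\eps}\rangle_{g^\eps}+W(|\Phi^\eps|^2)\Big)g^\eps .
\]
The density and the momentum of the field are $\rho^\eps=|\Phi^\eps|^2$ and $J^\eps=\im(\overline{\Phi^\eps}\,\eps\, d\Phi^\eps)$. The potential $W$ is a smooth function on an open interval. It includes the mass term and, through its constant part, any cosmological constant. The model case is
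\begin{equation}\label{power}
W(x)=\frac x2+\frac{x^\gamma}{\gamma}.
\end{equation}
The expected limit is the Einstein-Euler system with potential,
\begin{gather}
\Ric(g)=\rho\,U\otimes U+W(\rho)\,g,\label{Ein}\\
\nabla_UU+\nabla W'(\rho)=0,\qquad \dv(\rho U)=0,\qquad \langle U,U\rangle_g=-2W'(\rho).\label{REP}
\end{gather}
It is the barotropic Einstein-Euler system written in other unknowns (Proposition~\ref{eos}). Its stress-energy tensor is $T=\rho U\otimes U+(\rho W'(\rho)-W(\rho))g$.

Our starting point is the work of Salvi \cite{Sal}, which follows the non-relativistic results of Lin and Wu \cite{LW}. In Minkowski spacetime and for \eqref{power} with $\gamma\ge2$, Salvi proves that $\rho^\eps$ and $J^\eps$ converge in Lebesgue norms to a regular solution of \eqref{REP}, provided a modulated energy is initially $O(\eps^2)$. The time interval is uniform in $\eps$ when $\gamma\le3$. He obtains the pressureless Euler-Maxwell system by the same method in \cite{Sal2}.

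Two questions remain after \cite{Sal}. The first is whether the limit holds when the field generates its own gravity. A bound in the energy space does not control the Einstein equations, so the modulated energy alone does not give a common domain of existence. The second is which flows are reached. As we show, a modulated energy of size $O(\eps^2)$ excludes vorticity. We answer the first question for potential flows, and the second on an arbitrary fixed spacetime.

\subsection{Context on the Einstein-Klein-Gordon system}

Take a complex field with mass $m$ and potential $\frac12m^2|\phi|^2+\frac14\lambda|\phi|^4$. After a change of the unit of length, $\Phi^\eps=\phi/\eps$ solves \eqref{EKG} for \eqref{power} with $\gamma=2$ and $\eps^2=2m^2/\lambda$. The semi-classical limit is thus the strong coupling, or Thomas-Fermi, regime. Colpi, Shapiro and Wasserman \cite{CSW} argued formally that static boson stars become fluid stars in this regime. The fluid description is now commonly used for boson stars and scalar field dark matter, also in time-dependent situations; see for instance \cite{SC}. We know of no earlier proof of it for the Einstein equations.

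On the mathematical side, high-frequency vacuum spacetimes converging to solutions with null dust are constructed in \cite{HL18,LR,Tou}. In their survey, Huneau and Luk ask for a description of the high-frequency limits of the EKG system in the semi-classical regime \cite[Problem 8.15]{HL}. They write the equation without self-interaction. Theorem~\ref{main1} below concerns single-phase solutions with self-interaction, which is what produces the pressure.

\subsection{WKB approximation}

Write $\Phi=\hat a\,e^{i\hat\theta/\eps}$ with $\hat\theta$ real and $\hat a$ complex, and set $\zeta=\eps\,d\hat a+i\hat a\,d\hat\theta$. A direct computation shows that $(\hat g,\Phi)$ solves \eqref{EKG} as soon as
\begin{equation}\label{WKB}
\begin{cases}
\langle d\hat\theta,d\hat\theta\rangle_{\hat g}+2W'(|\hat a|^2)=0,\\
2\langle d\hat\theta,d\hat a\rangle_{\hat g}+\hat a\,\Box_{\hat g}\hat\theta=i\eps\,\Box_{\hat g}\hat a,\\
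\Ric(\hat g)=\re(\zeta\otimes\bar\zeta)+W(|\hat a|^2)\,\hat g .
\end{cases}
\end{equation}
This is Grenier's splitting \cite{Gre}. At $\eps=0$ it gives \eqref{Ein}--\eqref{REP} with $U=\nabla\hat\theta$ and $\rho=|\hat a|^2$. For the Schr\"odinger equation the analogue of $i\eps\Box$ is skew-symmetric and drops out of the energy estimates. Here it contains two time derivatives, and it is noted in \cite{Sal} that Grenier's argument does not apply. We solve \eqref{WKB} only as a formal series, and estimate the remainder by other means.

\subsection{Main results}

Throughout, $(M,g)$ is a smooth connected time-oriented spacetime.

\begin{defi}\label{flow}
A \emph{potential flow} is a smooth triple $(g,\theta,a)$ on $M$, with $\theta$ and $a$ real, such that $U=\nabla\theta$ is future-directed timelike, $\rho=a^2$ satisfies $W''(\rho)>0$, and \eqref{Ein}--\eqref{REP} hold.
\end{defi}

For \eqref{power} with $\gamma=2$, the amplitude $a$ may vanish, for example outside a bounded body. Where $\rho>0$, every $\gamma>1$ is allowed, and so is every equation of state with sound speed in $(0,1)$.

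\begin{defi}
A \emph{lens} is a compact set $D=\{t\ge0,\ f\le0\}$. Here $t$ and $f$ are smooth functions on an open neighbourhood of $D$, they increase towards the future, their gradients are timelike, and $dt\wedge df\ne0$ on $\{t=f=0\}$. We write $\Sigma_\tau=D\cap\{t=\tau\}$ and call $\Sigma=\Sigma_0$ the \emph{base}.
\end{defi}

\begin{thm}\label{main1}
Let $(g,\theta,a)$ be a potential flow. Let $D$ be a lens such that each component of its base has a non-empty boundary. For every small $\eps>0$ there is a smooth solution $(g^\eps,\Phi^\eps)$ to \eqref{EKG} on all of $D$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item We have $\Phi^\eps=A^\eps e^{i\theta/\eps}$, with $A^\eps=a$ on $\Sigma$. Both $g^\eps$ and $A^\eps$ have complete asymptotic expansions in powers of $\eps$ in $C^\infty(D)$, with leading terms $g$ and $a$.
\item For every $k$,
\[
\|g^\eps-g\|_{C^k(D)}+\|\rho^\eps-\rho\|_{C^k(D)}+\|J^\eps-\rho U\|_{C^k(D)}+\|T^\eps-T\|_{C^k(D)}\le C_k\eps^2 .
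\]
\item For every $k$ there are $N$ and $\eps_k>0$ such that the following holds for $\eps<\eps_k$. Take any smooth solution to the constraint equations \eqref{constr} within $\eps^N$, in $C^N(\Sigma)$, of the initial data of $(g^\eps,\Phi^\eps)$. Then it is induced by a smooth solution to \eqref{EKG} on $D$ which is within $\eps^k$ of $(g^\eps,\Phi^\eps)$ in $C^k(D)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $(g,\theta,a)$ be a potential flow such that $(M,g)$ is globally hyperbolic with non-compact Cauchy hypersurfaces. Then every compact subset of $M$ lies in a lens on which the conclusions of Theorem~\ref{main1} hold.
\end{cor}

In the second theorem the metric is given and $U$ need not be a gradient. We set
\[
\cD=\eps\nabla-iU,\qquad \Theta(x,\rho)=W(x)-W(\rho)-W'(\rho)(x-\rho),
\]
and we measure the distance to the fluid by the modulated energy density
\begin{equation}\label{edens}
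\en[\Phi]=|\cD\Phi|^2+\Theta(|\Phi|^2,\rho)+\eps^2|\Phi|^2 .
\end{equation}

\begin{thm}\label{main2}
Let $D$ be a lens in any spacetime $(M,g)$, and let $W$ be given by \eqref{power} with $\gamma\geq2$. Let $(U,\rho=a^2)$ solve \eqref{REP}, with $U$ and $a$ smooth and $U$ future-directed.
\begin{enumerate}[label=\roman*)]
\item For $0<\eps\le\frac12$ there are smooth data on $\Sigma$, and a weak solution $\Phi^\eps\in H^1(D)\cap L^{2\gamma}(D)$ to $\eps^2\Box_g\Phi=2W'(|\Phi|^2)\Phi$ with these data, such that
\begin{equation}\label{rot}
\esssup_\tau\int_{\Sigma_\tau}\en[\Phi^\eps]\le C\eps|\log\eps| .
\end{equation}
Every classical solution with these data also satisfies \eqref{rot}. Consequently, for almost every $\tau$,
\[
\|\rho^\eps-\rho\|_{L^\gamma(\Sigma_\tau)}+\|J^\eps-\rho U\|_{L^1(\Sigma_\tau)}+\|T^\eps-T\|_{L^1(\Sigma_\tau)}\le C(\eps|\log\eps|)^{1/\gamma}.
\]
\item Suppose that $dU\ne0$ at a point of $\Sigma$ where $\rho>0$. Then there is $c>0$ such that, for small $\eps$, all smooth data satisfy $\int_\Sigma\en\ge c\eps$.
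\end{enumerate}
\end{thm}

\subsection{Comments}

Corollary~\ref{cor} applies to all of a smooth globally hyperbolic development, however strong the gravitational field is. Existence of the EKG solutions on such regions is part of the conclusion. It does not follow from the local theory, since the norms of the data diverge as $\eps\to0$, and it holds even for energy-supercritical potentials. Open conditions on the fluid spacetime, such as the formation of a trapped surface, pass to the EKG solutions.

Point ii) of Theorem~\ref{main2} shows that the assumptions of \cite{Sal} can only be met by flows that are irrotational where $\rho>0$. Point i) reaches the other flows. For the Gross-Pitaevskii equation, rotational \emph{incompressible} flows in the plane were derived from many vortices in \cite{JS,Ser}.

The results have the following limitations.
\begin{itemize}
\item We do not treat gravity and vorticity together. Our rotational solutions are controlled only in the energy space.
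\item The fluid must be smooth. At a vacuum boundary we need $a$ and $U$ to be smooth, as in \cite{MUK,Ren}. This excludes the physical vacuum singularity.
\item Theorem~\ref{main1} does not allow vacuum for \eqref{power} with $\gamma>2$, because then $W''(0)=0$.
\item The convergence is on compact regions. The boundary of $\Sigma$ is used only to solve the constraint equations.
\end{itemize}

\subsection{Idea of the proof}

We first construct an approximate solution $(g_*,\Phi_*)$ with an error $O(\eps^\infty)$, and exact solutions to the constraints close to its data. The main step is the stability of the linearized system. The usual energy estimate for a perturbation $(h,w)$ of $(g_*,\Phi_*)$ has a growth rate that diverges as $\eps\to0$. We obtain a bounded rate for
\[
|\cD w|^2+\eps^2|w|^2+r^2+|h|^2+|\nabla h|^2,\qquad r=\re(\overline{\Phi_*}w).
\]
This quantity does not control $w$ uniformly in $\eps$, so the coupling between $h$ and $w$ looks singular. Two facts remove the singularity. To leading order, $w$ enters the Einstein equation only through $r$. To leading order, $h$ enters the Klein-Gordon equation only through $h(U,U)\Phi_*$, whose contribution to the energy identity is a divergence plus controlled terms. Neither fact needs a lower bound on the density. Higher derivatives then cost only powers of $\eps$, which the accuracy of the approximate solution absorbs.

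The use of the fluid velocity as a multiplier is the modulated stress-energy method of \cite{Sal}. Linearized modulated energies were used to justify WKB expansions for the Schr\"odinger equation by Chiron and Rousset \cite{CR}. In Minkowski spacetime and away from vacuum, Shao, Wei and Zhang \cite{SWZ} constructed exact nonlinear waves near an infinite-order expansion around a self-similar relativistic flow.

For Theorem~\ref{main2}, the same multiplier identity holds when $dU\neq0$. We build the data from a Gaussian random field, whose zeros play the role of quantized vortex lines. This is inspired by the equidistribution of zeros of random sections \cite{SZ}.

\subsection{Outline of the paper}

Section~\ref{S2} fixes the notation. Sections~\ref{S3} and \ref{S4} concern the EKG system and the fluid system. Section~\ref{S5} defines the modulated current. Theorem~\ref{main1} is proved in Section~\ref{S6} and Theorem~\ref{main2} in Section~\ref{S7}. The linearized fluid system is solved in Appendix~\ref{app}.

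\section{Notations}\label{S2}

\begin{nota}
The signature is $(-,+,+,+)$. The bracket $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of the Lorentzian metric, which we also use to identify vectors and covectors. Pointwise norms $|\cdot|$ refer to a fixed Riemannian metric, unless a subscript says otherwise. The spaces $H^s(D)$ are spacetime Sobolev spaces. The future unit normal to $\Sigma$ for $g$ is $\nn$.
\end{nota}

\begin{nota}
Constants never depend on $\eps$. For smooth fields depending on $\eps$, $O(\eps^j)$ means a bound $C_k\eps^j$ in every $C^k$ norm, and $O(\eps^\infty)$ means $O(\eps^j)$ for all $j$. In pointwise estimates we write $\mathcal O(F)$ for a term bounded by $CF$.
\end{nota}

A lens remains a lens for all metrics that are $C^0$-close to $g$. We use freely the classical theory of linear wave equations and symmetric hyperbolic systems on such domains. We also use uniqueness and propagation of smoothness for quasilinear wave equations; see \cite{CB,Fri,HE}.

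\section{Einstein-Klein-Gordon equations}\label{S3}

Initial data consist of a metric $q$ and a second fundamental form $K$ on $\Sigma$, together with $\varphi=\Phi|_\Sigma$ and $\dot\varphi=\eps\,\nn\Phi|_\Sigma$. They must satisfy the constraints
\begin{equation}\label{constr}
\begin{aligned}
\cC(q,K)&:=\big(R(q)+(\tr_qK)^2-|K|_q^2,\ \dv_qK-d\tr_qK\big)\\
&\phantom{:}=\big(|\dot\varphi|^2+\eps^2|d\varphi|_q^2+2W(|\varphi|^2),\ \re(\overline{\dot\varphi}\,\eps\,d\varphi)\big).
\end{aligned}
\end{equation}
We write $(q_0,K_0)$ for the data induced by $g$.

We use the wave gauge relative to $g$, whose connection is $\nabla$. For a metric $\hat g$ let
\[
\Upsilon^\mu=\hat g^{\alpha\beta}\big(\Gamma(\hat g)^\mu_{\alpha\beta}-\Gamma(g)^\mu_{\alpha\beta}\big),\qquad
\Ric^{\rm r}(\hat g)=\Ric(\hat g)-\tfrac12\mathcal L_\Upsilon\hat g=-\tfrac12\hat g^{\mu\nu}\nabla_\mu\nabla_\nu\hat g+Q(x,\hat g,\nabla\hat g).
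\]
The \emph{reduced} versions of \eqref{EKG} and \eqref{WKB} are obtained by replacing $\Ric$ with $\Ric^{\rm r}$. The other equations are unchanged. In the unknown $\uu=(\hat g,\eps\Phi)$, the reduced EKG system reads
\begin{equation}\label{red}
P(\uu):=\hat g^{\mu\nu}\nabla_\mu\nabla_\nu\uu-\mathcal N(x,\uu,\nabla\uu)-\big(-2W(|\Phi|^2)\hat g,\ 2\eps^{-1}W'(|\Phi|^2)\Phi\big)=0,
\end{equation}
where $\mathcal N$ is smooth and independent of $\eps$.

To $(q,K)$ we associate Cauchy data $\cG(q,K)$ for $\hat g$. In Gaussian normal coordinates for $g$ we set $\hat g=-(dx^0)^2+q$ and $\partial_0\hat g_{ij}=2K_{ij}$ on $\Sigma$, and we determine $\partial_0\hat g_{0\mu}$ by $\Upsilon|_\Sigma=0$. The map $\cG$ is a smooth first-order differential operator, and $\cG(q_0,K_0)$ is the Cauchy data of $g$.

\begin{prop}[Propagation of the gauge, see \cite{CB,HE}]\label{gauge}
Let $(q,K,\varphi,\dot\varphi)$ solve \eqref{constr}. Let $\uu$ be a smooth solution to \eqref{red} on $D$ with Cauchy data $\cG(q,K)$ and $(\eps\varphi,\dot\varphi)$, and with $\hat g$ close to $g$ in $C^0$. Then $\Upsilon=0$, and $(\hat g,\Phi)$ solves \eqref{EKG}.
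\end{prop}

Indeed, the Klein-Gordon equation makes the stress-energy tensor divergence free. So $\Upsilon$ solves a homogeneous wave equation, and its data vanish by the constraints.

We need a right inverse for the linearized constraints. As in \cite{CS}, we reduce to an elliptic system and use unique continuation. For a function $u$ and a vector field $Y$ on $\Sigma$, set
\[
S(u,Y)=\big(-\tfrac12u\,q_0,\ \mathcal L_Yq_0-\tfrac12(\dv Y)\,q_0\big).
\]

\begin{prop}\label{rightinv}
Assume that each component of $\Sigma$ has a non-empty boundary. Let $Z$ be a linear operator of order zero with smooth coefficients. Then $(D\cC(q_0,K_0)+Z)\circ S$ has a linear right inverse that is bounded from $H^s(\Sigma)$ to $H^{s+2}(\Sigma)$ for every integer $s\ge0$.
\end{prop}

\begin{proof}
The variation $-\frac12uq_0$ of the metric changes the scalar curvature by $\Delta u$ plus lower order terms. For $k=\mathcal L_Yq_0-\frac12(\dv Y)q_0$ we have $\dv k-d\tr k=\Delta Y+\Ric(q_0)Y$. All other terms have order at most one in $(u,Y)$. Our operator is therefore of Laplace type.

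Extend it to an operator $\mathcal P$ of Laplace type on the double $\widetilde\Sigma$ of $\Sigma$. The kernel $\mathcal V$ of $\mathcal P^*$ is finite-dimensional and consists of smooth sections. Take a smooth $\chi\ge0$, supported in $\widetilde\Sigma\setminus\Sigma$, that does not vanish identically on any component of $\widetilde\Sigma$. By Aronszajn's theorem \cite{Aro}, a solution of $\mathcal P^*v=0$ that vanishes on an open set vanishes on every component meeting that set. Hence $v\mapsto\int\chi|v|^2$ is positive definite on $\mathcal V$.

Let $E$ be an extension operator from $\Sigma$ to $\widetilde\Sigma$ that is bounded on all $H^s$. Given $y$ on $\Sigma$, there is a unique $v\in\mathcal V$ with $Ey+\chi v\perp\mathcal V$. We solve $\mathcal P(u,Y)=Ey+\chi v$ with $(u,Y)\perp\ker\mathcal P$, and restrict to $\Sigma$.
\end{proof}

\section{Einstein-Euler with potential}\label{S4}

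The first half of the next proposition is the change of unknowns of \cite{Sal}.

\begin{prop}\label{eos}
Where $\rho>0$, the system \eqref{Ein}--\eqref{REP} is the Einstein-Euler system for
\[
u=\frac{U}{\sqrt{2W'(\rho)}},\qquad \mu=\rho W'(\rho)+W(\rho),\qquad p=\rho W'(\rho)-W(\rho).
\]
Conversely, every smooth equation of state $p(\mu)$ with $\mu+p>0$ and $0<p'<1$ comes from a potential with $W'>0$ and $W''>0$.
\end{prop}

\begin{proof}
We have $(\mu+p)u\otimes u+pg=T$, and \eqref{Ein} is the trace-reversed form of $\Ric-\frac12Rg=T$. Moreover
\[
\dv T=\dv(\rho U)\,U+\rho\,(\nabla_UU+\nabla W'(\rho)).
\]
The last bracket is orthogonal to $U$ by the normalization, so $\dv T=0$ is equivalent to the first two equations of \eqref{REP}.

For the converse, set $H=\exp\int\frac{dp}{\mu+p}$ and $\rho=(\mu+p)/H^2$. Then $d\rho=H^{-2}(d\mu-dp)$, so $\rho$ increases with $\mu$. The function $W(\rho)=\frac12(\mu-p)$ satisfies $W'=H^2/2$, and $W''>0$ because $H$ increases with $\mu$.
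\end{proof}

A potential flow satisfies $2Ua+a\Box\theta=0$. This follows from $\dv(\rho U)=0$ where $a\ne0$, it is trivial in the interior of $\{a=0\}$, and it extends by continuity. So $(g,\theta,a)$ solves the reduced system \eqref{WKB} with $\eps=0$. The linearization of that system, for a perturbation $(h,\vartheta,b)$ with $b$ complex, is
\begin{equation}\label{lin}
\begin{cases}
2U\vartheta-h(U,U)+4W''(\rho)\,a\re b=F_1,\\
2Ub+b\,\Box\theta+2\langle da,d\vartheta\rangle+a\,\Box\vartheta+\ell_1(h,\nabla h)=F_2,\\
-\frac12\Box h+\ell_2(h,\nabla h,\re b,d\vartheta)=F_3 .
\end{cases}
\end{equation}
Here $\ell_1$ and $\ell_2$ are linear in their arguments, with smooth real coefficients.

\begin{prop}\label{linwp}
Let $F_1,F_2,F_3$ be smooth on a lens, with $F_1$ real and $F_3$ real and symmetric. For any smooth Cauchy data for $h$, the system \eqref{lin} has a smooth solution with $\vartheta=b=0$ on the base.
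\end{prop}

The proof is given in Appendix~\ref{app}.

\section{Definition of the modulated current}\label{S5}

In this section $g$ is any metric for which $D$ is a lens, and $U$ is a future-directed timelike field such that
\begin{equation}\label{lich}
U^\nu(\nabla_\nu U_\mu-\nabla_\mu U_\nu)=0 .
\end{equation}
This holds for gradients and for all solutions of \eqref{REP}. The constants are uniform when $(g,U)$ stays in a small $C^3$ neighbourhood of a given pair.

We set
\[
\cD_\mu=\eps\nabla_\mu-iU_\mu,\qquad \cD^2=\cD^\mu\cD_\mu,\qquad \cX\psi=\eps^{-1}U^\mu\cD_\mu\psi+\tfrac12(\dv U)\psi .
\]
Expanding the definitions gives
\begin{gather}
\eps^2\Box\psi=\cD^2\psi+2i\eps\cX\psi-\langle U,U\rangle\psi,\label{box}\\
\re(\overline{\psi_1}\,\cX\psi_2+\overline{\psi_2}\,\cX\psi_1)=\dv\big(\re(\overline{\psi_1}\psi_2)\,U\big).\label{leib}
\end{gather}

\begin{defi}
With $\xi=\cD\psi$ and a large constant $\Lambda$, the \emph{modulated current} of $\psi$ is
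\[
\cJ[\psi]=\re\big(\xi\,\overline{\eps\cX\psi}\big)-\tfrac12\langle\xi,\bar\xi\rangle\,U-\Lambda\eps^2|\psi|^2U .
\]
\end{defi}

\begin{prop}\label{current}
Let $\psi\in C^2(D)$ and $\en_0=|\cD\psi|^2+\eps^2|\psi|^2$. Then $|\cJ[\psi]|\le C\en_0$, and the following hold.
\begin{enumerate}[label=\arabic*)]
\item \textbf{Coercivity property.} Both $-dt(\cJ[\psi])$ and $-df(\cJ[\psi])$ are at least $c\,\en_0$.
\item \textbf{Propagation property.} $\ \dv\cJ[\psi]=\re\big((\cD^2\psi+2i\eps\cX\psi)\,\overline{\cX\psi}\big)+\mathcal O(\en_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\eps\cX\psi=\xi(U)+\frac\eps2(\dv U)\psi$. The part of $\cJ$ that is quadratic in $\xi$ is therefore the contraction of $\re(\xi\otimes\bar\xi)-\frac12\langle\xi,\bar\xi\rangle g$ with $U$. On the pairs of future timelike vectors $(U,-\nabla t)$ and $(U,-\nabla f)$, this tensor is at least $c|\xi|^2$. The cross term is $\mathcal O(\eps|\psi||\xi|)$. Since $dt(U)$ and $df(U)$ are positive, it is absorbed when $\Lambda$ is large. This gives 1).

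For 2), the term $2i\eps\cX\psi$ contributes nothing to the real part. By the Leibniz rule,
\[
\re(\cD^2\psi\,\overline{\cX\psi})=\dv\re\big(\xi\,\overline{\eps\cX\psi}\big)-\re\big(\xi^\mu\,\overline{\cD_\mu\cX\psi}\big).
\]
Now $\cD_\mu\xi_\nu-\cD_\nu\xi_\mu=-i\eps(\nabla_\mu U_\nu-\nabla_\nu U_\mu)\psi$, and its contraction with $U^\nu$ vanishes by \eqref{lich}. Hence
\[
\cD_\mu\cX\psi=\eps^{-1}U^\nu\cD_\nu\xi_\mu+\tfrac12(\dv U)\xi_\mu+(\nabla_\mu U^\nu)\xi_\nu+\tfrac\eps2(\nabla_\mu\dv U)\psi .
\]
Paired with $\xi^\mu$, the first two terms give $\frac12\dv(\langle\xi,\bar\xi\rangle U)$ and the last two give $\mathcal O(\en_0)$. Finally, \eqref{leib} gives $\dv(\eps^2|\psi|^2U)=2\eps^2\re(\bar\psi\,\cX\psi)=\mathcal O(\en_0)$.
\end{proof}

\begin{prop}\label{gron}
Let $\cK$ be a $C^1$ vector field on $D$, and let $\en,F\ge0$ satisfy
\[
-dt(\cK)\ge c\,\en,\qquad -df(\cK)\ge0,\qquad |\dv\cK|\le C_1\en+F .
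\]
Then $\int_D\en+\esssup_\tau\int_{\Sigma_\tau}\en\le C\big(\int_\Sigma|\cK|+\int_DF\big)$.
\end{prop}

\begin{proof}
For $\lambda=(C_1+1)/c$ we have $\dv(e^{-\lambda t}\cK)\ge e^{-\lambda t}(\en-F)$. Integrate over $D\cap\{t\le\tau\}$. The outward flux through $\{f=0\}$ is non-positive, and the one through $\Sigma_\tau$ is at most $-c'\int_{\Sigma_\tau}\en$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{S6}

For small $\delta>0$, the set $D'=\{t\ge0,\ f\le\delta\}$ is again a lens. Each component of its base $\Sigma'$ has a boundary, and $\Sigma$ lies in the interior of $\Sigma'$. We construct the approximate solution and the data on $D'$ and $\Sigma'$.

\subsection{Approximate solutions}

\begin{prop}\label{approx}
There are smooth fields $(g_*,\theta_*,a_*)$ on $D'$ and $(q_*,K_*)$ on $\Sigma'$, depending on $\eps$, with complete asymptotic expansions in powers of $\eps$. With $\Phi_*=a_*e^{i\theta_*/\eps}$, they satisfy the following.
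\begin{enumerate}[label=(\alph*)]
\item The differences $g_*-g$, $\theta_*-\theta$, $\re a_*-a$ and $(q_*,K_*)-(q_0,K_0)$ are $O(\eps^2)$, and $\im a_*=O(\eps)$. On $\Sigma'$ we have $\theta_*=\theta$ and $a_*=a$.
\item The reduced system \eqref{WKB} holds up to $O(\eps^\infty)$.
\item The Cauchy data of $g_*$ are $\cG(q_*,K_*)+O(\eps^\infty)$. The data $(q_*,K_*,\Phi_*,\eps\nn\Phi_*)$ satisfy \eqref{constr} up to $O(\eps^\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct formal series
\[
(\hat g,\hat\theta,\hat a)=\sum_{k\ge0}\eps^k(g_k,\theta_k,a_k),\qquad (\hat q,\hat K)=\sum_{k\ge0}\eps^k(q_k,K_k),
\]
starting from the potential flow. We require that $\theta_k=a_k=0$ on $\Sigma'$ for $k\ge1$, and that $\hat g$ have Cauchy data $\cG(\hat q,\hat K)$. For $k\ge1$, the coefficient of $\eps^k$ in the reduced system \eqref{WKB} is \eqref{lin} for $(g_k,\theta_k,a_k)$. Its right-hand sides depend only on lower orders.

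On $\Sigma'$ we have
\[
\eps\,d\varphi=(\eps\,da+ia\,d\theta)e^{i\theta/\eps},\qquad \dot\varphi=(\eps\,\nn\hat a+ia\,\nn\hat\theta)e^{i\theta/\eps}.
\]
The oscillating factors cancel in \eqref{constr}, which becomes an identity between formal series. The first equation of \eqref{WKB} reads
\[
(\nn\hat\theta)^2=|d\theta|_{\hat q}^2+2W'(\rho)\quad\text{on }\Sigma',
\]
and $\nn\theta\ne0$. So $\nn\theta_k$ is a linear function of $q_k$ plus terms of lower order. The function $\nn a_k$ enters the constraints only at order $k+1$. Hence the coefficient of $\eps^k$ in \eqref{constr} is
\begin{equation}\label{constrk}
(D\cC(q_0,K_0)+Z)(q_k,K_k)=\text{terms depending only on lower orders},
\end{equation}
with $Z$ of order zero. The constraints hold at order $0$ by \eqref{Ein}.

Suppose the orders below $k$ are known. We solve \eqref{constrk} by Proposition~\ref{rightinv}, which fixes the Cauchy data of $g_k$. We then obtain $(g_k,\theta_k,a_k)$ from Proposition~\ref{linwp}.

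For $k=1$, because $a$ is real, the right-hand side of \eqref{constrk} vanishes and $(F_1,F_2,F_3)=(0,i\Box a,0)$. We may take $q_1=K_1=0$, $g_1=0$, $\theta_1=0$ and $a_1=ib$, where $b$ is the real solution of $2Ub+b\Box\theta=\Box a$ that vanishes on $\Sigma'$.

Borel's lemma, applied by cutting off each term of the series in $\eps$, gives the required fields.
\end{proof}

\subsection{Exact initial data}

\begin{prop}\label{data}
For small $\eps$ there are smooth $(q^\eps,K^\eps)=(q_*,K_*)+O(\eps^\infty)$ on $\Sigma$ such that $(q^\eps,K^\eps,\Phi_*,\eps\nn\Phi_*)$ solves \eqref{constr}.
\end{prop}

\begin{proof}
Fix $\varphi=\Phi_*$ and $\dot\varphi=\eps\nn\Phi_*$ on $\Sigma'$. Let $\Psi^\eps(q,K)$ be the difference of the two sides of \eqref{constr}. For $s\ge3$, this is a smooth map from a neighbourhood of $(q_0,K_0)$ in $H^{s+2}\times H^{s+1}$ to $H^s$. Its coefficients do not oscillate, and they converge in $C^\infty$ to those of a map $\Psi^0$. Moreover $D\Psi^0(q_0,K_0)=D\cC(q_0,K_0)+Z'$ with $Z'$ of order zero.

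Let $\mathcal R$ be the right inverse given by Proposition~\ref{rightinv} for $Z'$. For small $\eps$, the map
\[
y\longmapsto y-\Psi^\eps\big((q_*,K_*)+S\mathcal Ry\big)
\]
has Lipschitz constant at most $\frac12$ on a ball of $H^s(\Sigma')$ that is independent of $\eps$. Its value at $0$ is $O(\eps^\infty)$. It thus has a fixed point whose $H^s$ norm is smaller than every power of $\eps$. By uniqueness, the fixed point obtained for $s=3$ agrees with the one obtained for any larger $s$ once $\eps$ is small.

The pair $(u,Y)=\mathcal Ry\in H^5(\Sigma')$ solves a second-order quasilinear system with smooth coefficients, whose principal part is close to the Laplacian. It is therefore smooth in the interior of $\Sigma'$, hence on $\Sigma$.
\end{proof}

\subsection{Stability of the linearized system}

Let $\uu_*=(g_*,\eps\Phi_*)$. By Proposition~\ref{approx}, $P(\uu_*)=O(\eps^\infty)$. The family $\uu_*$ is bounded in $C^1$, and $g_*$ is bounded in $C^\infty$. So the linearization of \eqref{red} at $\uu_*$ has the form
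\begin{equation}\label{L}
Lz=g_*^{\mu\nu}\nabla_\mu\nabla_\nu z+A\cdot\nabla z+Bz .
\end{equation}
Here $A$ is uniformly bounded, and each $C^k$ norm of $A$ and $B$ is bounded by a power of $1/\eps$. The next proposition is the main estimate of the paper.

\begin{prop}\label{key}
For small $\eps$, every smooth $z$ with zero Cauchy data on $\Sigma$ satisfies
\[
\|z\|_{H^1(D)}\le C\eps^{-1}\|Lz\|_{L^2(D)} .
\]
\end{prop}

\begin{proof}
We use Section~\ref{S5} with the metric $g_*$ and the gradient $U$ of $\theta_*$ for $g_*$. In this proof $W'$ and $W''$ are evaluated at $|a_*|^2$, so that $W''\ge c>0$. Write $z=(h,\eps w)$ and
\[
r=\re(\overline{\Phi_*}w),\qquad \en=|\cD w|^2+\eps^2|w|^2+r^2+|h|^2+|\nabla h|^2 .
\]
From Proposition~\ref{approx}(b) we have
\begin{equation}\label{bg}
\begin{gathered}
\langle U,U\rangle+2W'=\mathcal O(\eps^2),\qquad \cX\Phi_*=e^{i\theta_*/\eps}\big(Ua_*+\tfrac12a_*\dv U\big)=\mathcal O(\eps),\\
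\eps\nabla\Phi_*=iU\Phi_*+\mathcal O(\eps),\qquad \eps^2\nabla^2\Phi_*=-U\otimes U\,\Phi_*+\mathcal O(\eps).
\end{gathered}
\end{equation}

\emph{The Einstein equation.} The variation of $W(|\Phi|^2)$ is $2W'r$. Since $\eps\nabla w=\cD w+iUw$, the variation of $\eps^2\re(d\Phi\otimes d\overline\Phi)$ is
\[
2r\,U\otimes U+\mathcal O(|\cD w|+\eps|w|).
\]
The remaining lower order terms are $\mathcal O(|h|+|\nabla h|)$. Thus
\[
g_*^{\mu\nu}\nabla_\mu\nabla_\nu h=\mathcal O(\en^{1/2}+|Lz|).
\]
Let $\cJ_h$ be the usual energy current for this wave equation, with multiplier $U$ and with a mass term added. Both $-dt(\cJ_h)$ and $-df(\cJ_h)$ are at least $c(|h|^2+|\nabla h|^2)$, and
\begin{equation}\label{Jh}
\dv\cJ_h=\mathcal O(\en+|Lz|^2).
\end{equation}

\emph{The Klein-Gordon equation.} The variation of $\eps^2\Box_{\hat g}\Phi_*$ with respect to the metric is
\[
-\eps^2h^{\mu\nu}\nabla_\mu\nabla_\nu\Phi_*+\mathcal O\big(\eps^2(|h|+|\nabla h|)|\nabla\Phi_*|\big)=h(U,U)\Phi_*+\mathcal O\big(\eps(|h|+|\nabla h|)\big).
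\]
The variation of $2W'(|\Phi|^2)\Phi$ is $2W'w+4W''r\,\Phi_*$. We multiply the second component of $Lz$ by $\eps$ and use \eqref{box} and \eqref{bg}. This gives
\begin{equation}\label{linKG}
\cD^2w+2i\eps\cX w=\big(4W''r-h(U,U)\big)\Phi_*+\mathcal O\big(\eps(\en^{1/2}+|Lz|)\big).
\end{equation}
We multiply by $\overline{\cX w}$ and take the real part. Since $|\cX w|\le C\eps^{-1}\en^{1/2}$, the last term contributes $\mathcal O(\en+|Lz|^2)$. For the first term on the right, \eqref{leib} and \eqref{bg} give
\[
\re(\Phi_*\overline{\cX w})=\dv(rU)-\re(\bar w\,\cX\Phi_*)=\dv(rU)+\mathcal O(\eps|w|).
\]
Moreover, with $\Xi=2W''r^2-h(U,U)\,r$,
\[
\big(4W''r-h(U,U)\big)\dv(rU)=\dv(\Xi U)+2r^2\big(W''\dv U-U(W'')\big)+r\,U\big(h(U,U)\big).
\]
The last two terms are $\mathcal O(\en)$. The propagation property of Proposition~\ref{current} now yields
\begin{equation}\label{Jw}
\dv\big(\cJ[w]-\Xi U\big)=\mathcal O(\en+|Lz|^2).
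\end{equation}

\emph{Conclusion.} We have $\Xi\ge cr^2-C|h|^2$. So for a large constant $\Lambda'$, the current
\[
\cK=\cJ[w]-\Xi U+\Lambda'\cJ_h
\]
satisfies $-dt(\cK)\ge c\,\en$ and $-df(\cK)\ge c\,\en$. It vanishes on $\Sigma$. By \eqref{Jh}, \eqref{Jw} and Proposition~\ref{gron}, we get $\int_D\en\le C\|Lz\|^2_{L^2}$. Finally $|z|+|\nabla z|\le C\eps^{-1}\en^{1/2}$.
\end{proof}

\begin{prop}\label{high}
For every integer $s\ge4$ there is $m$ such that the following holds for small $\eps$. Let $\beta^{\mu\nu}$ be smooth and symmetric with $\|\beta\|_{H^s(D)}\le\eps^m$, and let $F$ be smooth. Then the solution of
\[
(L+\beta^{\mu\nu}\nabla_\mu\nabla_\nu)z=F
\]
with zero Cauchy data satisfies $\|z\|_{H^{s+1}(D)}\le\eps^{-m}\|F\|_{H^s(D)}$.
\end{prop}

\begin{proof}
The exponents $m_1,m_2$ below depend only on $s$. Since $H^4(D)\subset C^1(D)$, the coefficients $g_*^{\mu\nu}+\beta^{\mu\nu}$ are bounded in $C^1$ and close to $g^{\mu\nu}$.

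We first bound the derivatives of $z$ on $\Sigma$. The traces of $\partial_0^jF$ and $\partial_0^j\beta$ are controlled in $H^{s-1-j}(\Sigma)$ for $j\le s-1$. Solve the equation for $\partial_0^2z$ and differentiate in $x^0$. By induction and the Sobolev product rule on $\Sigma$, the derivatives of $z$ of order at most $s+1$ are bounded in $L^2(\Sigma)$ by $\eps^{-m_1}\|F\|_{H^s(D)}$.

Next we apply $\nabla^k$ to the equation, for $k\le s$. The resulting terms are of three kinds.
\begin{itemize}
\item The commutator with $g_*^{\mu\nu}\nabla_\mu\nabla_\nu$ and the term $A\cdot\nabla^{k+1}z$ involve at most $s+1$ derivatives of $z$, with \emph{uniformly bounded} coefficients.
\item The other terms containing $A$ or $B$ involve at most $s$ derivatives of $z$. Their coefficients are bounded by a power of $1/\eps$.
\item The commutator with $\beta^{\mu\nu}\nabla_\mu\nabla_\nu$ is bounded in $L^2$ by $C\|\beta\|_{H^s}\|z\|_{H^{s+1}}$, because $H^{s-1}(D)$ is an algebra.
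\end{itemize}
We use the usual energy current for the principal part in Proposition~\ref{gron}. The terms of the first kind are then absorbed with a constant independent of $\eps$. After increasing $m_1$, we obtain
\[
\|z\|_{H^{s+1}}\le\eps^{-m_1}\big(\|F\|_{H^s}+\|z\|_{H^s}\big)+C\|\beta\|_{H^s}\|z\|_{H^{s+1}} .
\]
We absorb the last term and interpolate $H^s$ between $H^1$ and $H^{s+1}$. This gives
\[
\|z\|_{H^{s+1}}\le\eps^{-m_2}\big(\|F\|_{H^s}+\|z\|_{H^1}\big).
\]
By Proposition~\ref{key}, $\|z\|_{H^1}\le C\eps^{-1}(\|F\|_{L^2}+\|\beta\|_{L^\infty}\|z\|_{H^2})$. The claim follows with $m=m_2+2$.
\end{proof}

\subsection{Existence and regularity of the solutions}

\begin{prop}\label{nonlin}
For every integer $s\ge5$ there is $m$ such that the following holds for all $N\ge8m$ and all $\eps$ small in terms of $s$ and $N$. Let $z^\flat$ be smooth with $\|z^\flat\|_{H^{s+2}(D)}\le\eps^N$. Then \eqref{red} has a smooth solution $\uu$ on $D$ with the Cauchy data of $\uu_*+z^\flat$, and
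\[
\|\uu-\uu_*\|_{H^{s+1}(D)}\le\eps^{N-3m}.
\]
\end{prop}

\begin{proof}
For a perturbation $y$ with metric component $h$, let $\beta(y)=(g_*+h)^{-1}-g_*^{-1}$. Then
\[
P(\uu_*+y)=P(\uu_*)+Ly+\beta(y)\cdot\nabla^2y+\cQ(y),
\]
where $\cQ$ is a smooth function of $(x,y,\nabla y)$ that vanishes to second order at $(y,\nabla y)=0$. For $y$ polynomially small in $C^1$, each derivative of this function is bounded by a power of $1/\eps$.

We can therefore choose $m\ge1$ with the following three properties. Proposition~\ref{high} holds with this $m$ at the orders $s-1$ and $s$. We have $\|Ly\|_{H^s}\le\eps^{-m}\|y\|_{H^{s+2}}$. Finally, for $k\in\{s-1,s\}$ and $y,y'$ of norm at most $\eps^{2m}$ in $H^{s+1}$,
\[
\|\cQ(y)-\cQ(y')\|_{H^k}\le\eps^{-m}\big(\|y\|_{H^{s+1}}+\|y'\|_{H^{s+1}}\big)\|y-y'\|_{H^{k+1}} .
\]

Set $y_0=z^\flat$. Let $y_{j+1}$ have the Cauchy data of $z^\flat$ and solve
\[
\big(L+\beta(y_j)\cdot\nabla^2\big)y_{j+1}=-P(\uu_*)-\cQ(y_j).
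\]
For small $\eps$ we have $\|P(\uu_*)\|_{H^s}\le\eps^N$. If $\|y_j\|_{H^{s+1}}\le\eps^{N-3m}$, then Proposition~\ref{high} applied to $y_{j+1}-z^\flat$ gives
\[
\|y_{j+1}\|_{H^{s+1}}\le\eps^N+\eps^{-m}\big(\eps^N+\eps^{2N-7m}+2\eps^{N-m}\big)\le\eps^{N-3m}.
\]
The difference $y_{j+1}-y_j$ has zero Cauchy data and solves
\[
\big(L+\beta(y_j)\cdot\nabla^2\big)(y_{j+1}-y_j)=\big(\beta(y_{j-1})-\beta(y_j)\big)\cdot\nabla^2y_j+\cQ(y_{j-1})-\cQ(y_j).
\]
Proposition~\ref{high} at the order $s-1$ gives
\[
\|y_{j+1}-y_j\|_{H^s}\le C\eps^{N-5m}\|y_j-y_{j-1}\|_{H^s}.
\]
So the sequence converges in $H^s$. Its limit obeys the same $H^{s+1}$ bound and yields a $C^3$ solution of \eqref{red}. This solution is smooth because its data are smooth.
\end{proof}

\subsection{Putting everything together}

Take the data of Proposition~\ref{data}. The corresponding Cauchy data for \eqref{red} differ from those of $\uu_*$ by $O(\eps^\infty)$. Extending the difference linearly in $x^0$ and cutting off, we see that they are the data of $\uu_*+z^\flat$ with $z^\flat=O(\eps^\infty)$.

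Proposition~\ref{nonlin} with $s=5$ gives a smooth solution $(g^\eps,\eps\Phi^\eps)$ on $D$ for all small $\eps$. By Proposition~\ref{gauge}, $(g^\eps,\Phi^\eps)$ solves \eqref{EKG}. By uniqueness, Proposition~\ref{nonlin} applies to this same solution for every $s$ and $N$ once $\eps$ is small. Hence
\[
g^\eps=g_*+O(\eps^\infty),\qquad \Phi^\eps=\Phi_*+O(\eps^\infty).
\]
It follows that $A^\eps=a_*e^{i(\theta_*-\theta)/\eps}+O(\eps^\infty)$. Since $\theta_*-\theta=O(\eps^2)$, this proves i).

Up to $O(\eps^\infty)$ we have $\rho^\eps=|a_*|^2$ and $J^\eps=|a_*|^2d\theta_*+\eps\im(\overline{a_*}\,da_*)$. The tensors $T^\eps$ and $T$ are the Einstein tensors of $g^\eps$ and $g$. So ii) follows from Proposition~\ref{approx}(a).

For iii), fix $s\ge\max(5,k+2)$, so that $H^{s+1}(D)\subset C^k(D)$. If $N\ge s+3$, the perturbed data give a function $z^\flat$ with $\|z^\flat\|_{H^{s+2}}\le\eps^{N-1}$. For $N$ large, Propositions~\ref{nonlin} and \ref{gauge} give the result. \qed

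\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite{BS}, a globally hyperbolic spacetime has a smooth function with timelike gradient, increasing to the future, whose level sets for all real values are Cauchy hypersurfaces. Let $E\subset M$ be compact. Take such a function $t$ on $M$ with $t>0$ on $E$.

Choose a finite set $E'$ with $E\subset\Omega:=I^-(E')$. The open set $\Omega$ is causally convex, hence globally hyperbolic. Take a function $f$ of the same kind on $\Omega$. After adding a constant, we may assume that $f<0$ on $E$ and that $0$ is a regular value of $f|_{\{t=0\}}$.

The set $D=\{t\ge0,\ f\le0\}$ is contained in the compact set $J^-(E')\cap\{t\ge0\}$. We claim that it is closed in $M$. Otherwise a sequence in $D$ converges to a point $x\in\partial\Omega$. Each point of $I^-(x)$ lies in the past of some term of this sequence, so $I^-(x)\subset\Omega$ and $f<0$ on $I^-(x)$. But a timelike curve ending at $x$ is future-inextendible in $\Omega$, so $f\to+\infty$ along it. This is a contradiction.

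Thus $D$ is a lens containing $E$. Each component of its base has a boundary, because $\{t=0\}$ is connected and not compact.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{S7}

Here $g$ is fixed and $(U,\rho)$ solves \eqref{REP}. By a weak solution with data $(\varphi,\dot\varphi)$ we mean a function with trace $\varphi$ on $\Sigma$ such that
\[
\int_D\big(\eps^2\langle d\Phi,d\eta\rangle+2W'(|\Phi|^2)\Phi\eta\big)=\eps\int_\Sigma\dot\varphi\,\eta
\]
for all smooth $\eta$ vanishing near $\{f=0\}$. From $\Theta(x,\rho)=(\gamma-1)\int_\rho^x(x-y)y^{\gamma-2}dy$ we get
\begin{equation}\label{theta}
\Theta(x,\rho)\ge c|x-\rho|^\gamma\quad\text{for }x\ge0,\qquad \Theta(x,\rho)\le C|x-\rho|^2\quad\text{for }0\le x\le\rho .
\end{equation}

\subsection{Initial data with vortices}

In this subsection and in Section~\ref{lower}, $U$ and $\cD$ are restricted to $T\Sigma$ when they act on functions on $\Sigma$.

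\begin{prop}\label{vort}
For $0<\eps\le\frac12$ there is $\psi\in C^\infty(\Sigma;\mathbb C)$ with $|\psi|\le1$ and
\[
\int_\Sigma|\cD\psi|^2+(1-|\psi|^2)^2\le C\eps|\log\eps| .
\]
\end{prop}

\begin{proof}
Take finitely many smooth real functions $\chi_l$ with $\sum_l\chi_l^2=1$ and $|d\chi_l|\le C\eps^{-1/2}$. We can choose them with boundedly overlapping supports, contained in coordinate balls of radius $C\sqrt\eps$. On each ball choose a function $\theta_l$, affine in the coordinates, with $|d\theta_l-U|\le C\sqrt\eps$.

Let $G_l$ be independent standard complex Gaussian variables, and set
\[
G=\sum_lG_l\,\chi_l\,e^{i\theta_l/\eps},\qquad \psi=\frac{G}{\sqrt{|G|^2+\eps}} .
\]
At each point, $G$ is a standard complex Gaussian, so $|G|^2$ has the law $e^{-x}dx$. Moreover
\[
\cD G=\sum_lG_l\big(\eps\,d\chi_l+i\chi_l(d\theta_l-U)\big)e^{i\theta_l/\eps}
\]
is jointly Gaussian with $G$, and $\mathbb E|\cD G|^2\le C\eps$. At each point we can thus write $\cD G=\omega G+G'$, where $\omega$ is deterministic, $G'$ is independent of $G$, and $|\omega|^2+\mathbb E|G'|^2\le C\eps$.

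Since $\eps\,d|G|^2=2\re(\overline G\,\cD G)$, we have $|\cD\psi|\le2|\cD G|/\sqrt{|G|^2+\eps}$. Therefore
\begin{align*}
\mathbb E|\cD\psi|^2&\le C\eps\int_0^\infty\frac{1+x}{x+\eps}\,e^{-x}dx\le C\eps|\log\eps|,\\
\mathbb E(1-|\psi|^2)^2&=\int_0^\infty\frac{\eps^2e^{-x}}{(x+\eps)^2}\,dx\le\eps .
\end{align*}
We integrate over $\Sigma$ and choose a realization that is no larger than the mean.
\end{proof}

We take as initial data
\[
\varphi=a\psi,\qquad \dot\varphi=i\langle U,\nn\rangle\varphi .
\]
The normal component of $\cD\Phi$ then vanishes on $\Sigma$, and $|\cD\varphi|\le\eps|da|+|a||\cD\psi|$. With \eqref{theta} we obtain
\begin{equation}\label{e0}
\int_\Sigma\en\le C\eps|\log\eps| .
\end{equation}

\subsection{Propagation property}

To cover every $\gamma$ we truncate the potential, as in \cite{Str}. Let $\chi$ be smooth with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $j\ge1+2\max_D\rho$, define $W_j$ by $W_j=W$ on $[0,j]$ and $W_j''(x)=\chi(x/j)W''(x)$.

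The nonlinearity $W_j'(|\Phi|^2)\Phi$ is of class $C^3$, with bounded derivatives of orders one to three. So the Klein-Gordon equation with potential $W_j$ and the above data has a solution $\Phi_j\in C^2(D)$. Put $n=|\Phi_j|^2$ and $p_j(x)=xW_j'(x)-W_j(x)$, and let
\[
\Theta_j=\int_\rho^n(n-x)W_j''(x)\,dx,\qquad P_j=\int_\rho^n(n-x)\,p_j''(x)\,dx .
\]
These are the first-order Taylor remainders of $W_j$ and $p_j$ at $\rho$.

We claim that $|P_j|\le C\Theta_j$, uniformly in $j$. We have
\[
p_j''=(\gamma-1)W_j''+\tfrac xj\,\chi'(\tfrac xj)\,W'' .
\]
So $P_j=(\gamma-1)\Theta_j$ when $n\le j$. When $n>j$, the additional term is at most $C(n-j)j^{\gamma-1}$. In that case $\Theta_j\ge\int_{j/2}^j(n-x)W''(x)\,dx\ge c(n-j)j^{\gamma-1}$, which proves the claim.

By \eqref{box} and the normalization of $U$,
\[
\cD^2\Phi_j+2i\eps\cX\Phi_j=2\big(W_j'(n)-W'(\rho)\big)\Phi_j .
\]
We multiply by $\overline{\cX\Phi_j}$ and take the real part. By \eqref{leib}, the right-hand side becomes $(W_j'(n)-W'(\rho))\dv(nU)$. We have
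\[
U\Theta_j=\big(W_j'(n)-W'(\rho)\big)Un-W''(\rho)(n-\rho)U\rho,\qquad U\rho=-\rho\dv U,
\]
and therefore
\[
\big(W_j'(n)-W'(\rho)\big)\dv(nU)=\dv(\Theta_jU)+P_j\dv U .
\]

Let $\en_j=|\cD\Phi_j|^2+\Theta_j+\eps^2n$. By Proposition~\ref{current}, the current $\cJ[\Phi_j]-\Theta_jU$ satisfies the assumptions of Proposition~\ref{gron} with $\en_j$ and $F=0$. On $\Sigma$ we have $n\le\rho$, so $\en_j=\en$ there. With \eqref{e0} we conclude that
\begin{equation}\label{ej}
\int_D\en_j+\esssup_\tau\int_{\Sigma_\tau}\en_j\le C\eps|\log\eps|,
\end{equation}
uniformly in $j$. A classical solution of the original equation solves the truncated one for large $j$, so it satisfies \eqref{rot}.

Now fix $\eps$ and let $j\to\infty$. By \eqref{ej}, a subsequence of $\Phi_j$ converges weakly in $H^1(D)$, and almost everywhere, to some $\Phi^\eps$. The functions
\[
nW_j'(n)=p_j(n)+W_j(n)=P_j+\Theta_j+\mathcal O(1+n)
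\]
are bounded in $L^1(D)$. Hence $W_j'(n)\Phi_j$ is uniformly integrable, and it converges in $L^1(D)$ by Vitali's theorem. So $\Phi^\eps$ is a weak solution with the same data. Weak lower semicontinuity and Fatou's lemma, applied on each set $D\cap\{\tau_1\le t\le\tau_2\}$, give \eqref{rot}.

\subsection{Coercivity property}

Let $\xi=\cD\Phi^\eps$. Substituting $\eps\,d\Phi^\eps=\xi+iU\Phi^\eps$ in the definitions of $J^\eps$ and $T^\eps$ gives
\[
|J^\eps-\rho U|+|T^\eps-T|\le C\big(|\xi|^2+|\xi||\Phi^\eps|+|\rho^\eps-\rho|+\Theta(\rho^\eps,\rho)\big).
\]
By \eqref{theta} and \eqref{rot}, $\|\rho^\eps-\rho\|_{L^\gamma(\Sigma_\tau)}\le C(\eps|\log\eps|)^{1/\gamma}$. In particular $\Phi^\eps$ is bounded in $L^2(\Sigma_\tau)$. H\"older's inequality and $\gamma\ge2$ complete the proof of i).

\subsection{The lower bound}\label{lower}

By \eqref{lich}, and because the vector $U$ is transverse to $\Sigma$, the restriction of $dU$ to $\Sigma$ is non-zero at the given point. So there is a smooth $1$-form $\alpha$, supported in an oriented ball in the interior of $\Sigma$, with $\int\rho\,dU\wedge\alpha=1$.

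For any smooth $\varphi$ on $\Sigma$ and $\xi=\cD\varphi$, a direct computation gives
\[
|\varphi|^2\,dU=\eps^{-1}\im(\bar\xi\wedge\xi)-d\im(\bar\varphi\,\xi).
\]
Let $H=\int_\Sigma\en$. We may assume $H\le1$, so that $\varphi$ is bounded in $L^2$ by \eqref{theta}. We wedge the identity with $\alpha$ and integrate the last term by parts. Using \eqref{theta} again, we find
\[
1\le C\big(\eps^{-1}H+H^{1/2}+H^{1/\gamma}\big).
\]
For small $\eps$ this forces $H\ge c\eps$, which is ii). \qed

\appendix
\section{Well-posedness of the linearized Einstein-Euler system}\label{app}

\begin{proof}[Proof of Proposition~\ref{linwp}]
The imaginary part of $b$ solves a decoupled transport equation along $U$, so we may assume that $b$ and $F_2$ are real. Set $\kappa=2W'(\rho)>0$ and $\sigma=W''(\rho)>0$. Let $\Pi$ be the orthogonal projection onto $U^\perp$, where $g$ is positive definite.

The first equation of \eqref{lin} reads $U\vartheta=\varsigma$, with
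\[
\varsigma=-2\sigma ab+\tfrac12h(U,U)+\tfrac12F_1 .
\]
We introduce an unknown $y\in U^\perp$ and the $1$-form $v=y-\kappa^{-1}\varsigma\,U$, which satisfies $v(U)=\varsigma$. We replace $d\vartheta$ by $v$, and $\Box\vartheta$ by $\dv v$, in the last two equations of \eqref{lin}. We also impose
\begin{equation}\label{lie}
\Pi(\mathcal L_Uv-d\varsigma)=0 .
\end{equation}
Write $\equiv$ for equality up to given smooth terms and terms linear in $(b,y,h,\nabla h)$. Then $\dv v\equiv\dv y+2\sigma a\kappa^{-1}Ub$. The second equation of \eqref{lin}, multiplied by $2\sigma$, and the equation \eqref{lie} become
\begin{equation}\label{sym}
4\sigma\Big(1+\frac{\sigma a^2}{\kappa}\Big)Ub+2\sigma a\dv y\equiv0,\qquad \Pi\nabla_Uy+2\sigma a\,\Pi\,db\equiv0 .
\end{equation}

This system is symmetric. Let $\omega$ be a timelike covector with $\omega(U)>0$, so that $|\omega(y)|\le\omega(U)|y|_g/\sqrt\kappa$. The symbol of \eqref{sym} at $\omega$ is the quadratic form
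\[
\omega(U)\Big(4\sigma b^2+\frac{4\sigma^2a^2}{\kappa}b^2+|y|_g^2\Big)+4\sigma ab\,\omega(y)\ \ge\ \omega(U)\Big(4\sigma b^2+\Big(\frac{2\sigma|ab|}{\sqrt\kappa}-|y|_g\Big)^2\Big).
\]
It is positive definite, also where $a=0$. In particular this holds for $\omega=dt$ and $\omega=df$.

The third equation of \eqref{lin} is $\Box h\equiv0$. We thus have a symmetric hyperbolic system for $(b,y)$ and a wave equation for $h$, coupled only through $(b,y,h,\nabla h)$. The energy method, with $(b,y)\in H^s$ and $h\in H^{s+1}$ for every $s$, gives a smooth solution on the lens for any smooth data. On the base we take $b=0$ and $y=\Pi(\varsigma\,dt/dt(U))$.

Finally, define $\vartheta$ by $U\vartheta=\varsigma$, with $\vartheta=0$ on the base. Then $d\vartheta=\varsigma\,dt/dt(U)=v$ there. We have $(\mathcal L_Uv)(U)=U\varsigma$, so \eqref{lie} gives $\mathcal L_Uv=d\varsigma=\mathcal L_Ud\vartheta$. Every point of the lens is joined to the base by an integral curve of $U$ inside the lens. Hence $v=d\vartheta$ everywhere, and $(h,\vartheta,b)$ solves \eqref{lin}.
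\end{proof}

\end{document}
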